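\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\sep}{\operatorname{sep}}

\begin{document}

\title{A distortion dichotomy for consistent path systems\\ in minor-closed graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distortion of a consistent path system measures how close its paths can be brought to shortest paths by a choice of positive edge lengths. Cizma and Linial showed that on $n$ vertices it is at most $2\sqrt n$, and that this bound is nearly attained. We determine which minor-closed classes have subpolynomial distortion. If a class omits some graph that can be drawn with at most one crossing, then all its consistent path systems have distortion $O(\log^{12}n)$. Every other class contains systems of distortion $\Omega(n^{1/12})$. The polylogarithmic bound cannot be replaced by a constant: there are planar systems of distortion $\Omega((\log n)^{1/3})$. Thus the distortion of $K_h$-minor-free graphs is polylogarithmic for $h\le5$ and polynomial for $h\ge6$, and the sphere is the only closed surface on which it is subpolynomial. The lower bounds are explicit. The upper bound combines a minimal-pocket argument with Davenport--Schinzel sequences.
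\end{abstract}

\noindent\textbf{Keywords:} consistent path system; metrizable graph; distortion; graph minor; crossing number; Davenport--Schinzel sequence.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 05C12, 05C10, 05C22, 05C83.

\section{Introduction}

A choice of routes in a network may look locally like a family of geodesics without coming from any metric. Cizma and Linial \cite{CL22} made this precise. A \emph{path system} in a connected graph prescribes one path $P_{u,v}$ for each pair of vertices, and it is \emph{consistent} if it is closed under taking subpaths. The graph is \emph{metrizable} if each of its consistent systems consists of shortest paths for some positive edge lengths. The basic question is how much of the structure of a graph is needed to force consistent systems to be metric.

For exact realizations this question now has an answer. Outerplanar graphs are metrizable \cite{CL22}, and Chudnovsky, Cizma and Linial showed that a large $2$-connected metrizable graph is within one vertex of being outerplanar \cite{CCL23}. They also proved that the variant with unique shortest paths is minor-closed \cite{CCL25}; see Bodwin \cite{Bodwin} for partial systems of unique shortest paths. Wang classified the metrizable theta graphs \cite{Wang}. Liu, Zhang and Li then completed the structural characterization and gave a recognition algorithm \cite{LZL}. Exact metrizability turns out to be fragile: it already fails for the theta graph $\Theta_{3,3,4}$.

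The quantitative form of the question was taken up by Cizma and Linial in \cite{CL26}, the work closest to this paper. The \emph{distortion} $\Delta(\cP)$ of a system $\cP$ is the infimum of those $\alpha$ for which, under some positive edge lengths, every prescribed path is at most $\alpha$ times as long as a shortest path with the same ends. They proved that $\Delta(\cP)\le2\sqrt n$ on $n$ vertices, and constructed systems in dense Cayley graphs that match this bound up to a polylogarithmic factor. These results do not say which graphs force consistent systems to be approximately metric.

We answer this for all minor-closed classes. For a class $\cC$, let $\Delta_\cC(n)$ be the largest distortion of a consistent path system in a connected member of $\cC$ with at most $n$ vertices.

\begin{theorem}\label{thm:main}
Let $\cC$ be a minor-closed class of graphs.
\begin{enumerate}[label=\textup{(\roman*)}]
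\item If some graph of crossing number at most one is not in $\cC$, then
\[
        \Delta_\cC(n)=O(\log^{12}n),
\]
where the implied constant depends only on $\cC$.
\item If every graph of crossing number at most one is in $\cC$, then
\[
        \Delta_\cC(n)=\Omega(n^{1/12}).
\]
\item If every planar graph is in $\cC$, then
\[
        \Delta_\cC(n)=\Omega\bigl((\log n)^{1/3}\bigr).
\]
\end{enumerate}
\end{theorem}

So no minor-closed class has distortion strictly between polylogarithmic and polynomial growth, and the dividing line is a single crossing. Part (i) applies far beyond the metrizable graphs. It covers the $K_5$-minor-free graphs, the $K_{3,3}$-minor-free graphs, and every class of bounded treewidth. Part (iii) shows that the approximate version of metrizability with a constant factor is false even in the plane. We have not optimized the exponents.

The lower bounds use systems of monotone paths in graphs arranged in cyclically ordered columns. For the upper bound, duality reduces the problem to finding an edge set that separates the ends of many prescribed paths and is used by few of them. We first pass to a smallest \emph{pocket}, a region whose traffic enters almost entirely from one prescribed path. We then cut the pocket into smaller and smaller cells. Minimality of the pocket forces every cell that still needs cutting to lie close to a fixed reference structure. A Davenport--Schinzel argument shows that few pairs of paths meet so close to that structure, and this bounds the cost of the cuts.

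Several ingredients are borrowed. We use the structure theorem of Robertson and Seymour \cite{RS} and Szemer\'edi's bound for Davenport--Schinzel sequences \cite{Sz}. The counting argument adapts the analysis of a single face in an arrangement of curves \cite{GSS}, together with random sampling as in \cite{CS,HW}. The decomposition along the paths of a spanning tree is the standard one from planar separator theory \cite{LT,Epp}. Charging only the edges on which one prescribed path leaves another is the idea behind the bound $2\sqrt n$ in \cite{CL26}.

Section~2 gives the definitions, the duality criterion and the two lower bounds. Section~3 develops three tools for clique-sums of planar graphs. Section~4 proves the upper bound and the main theorem. Section~5 derives consequences for excluded minors and surfaces, and determines the order of the largest distortion over all graphs.

\section{Preliminaries and lower bounds}

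Graphs are finite and simple, and a graph carrying a path system is connected. We often identify a path with its vertex set. For $X\subseteq V$, let $\delta X$ be the set of edges with exactly one end in $X$, and let $E(X)$ be the set of edges with both ends in $X$. We call $X$ \emph{solid} if both $X$ and $V\setminus X$ are nonempty and connected.

\begin{definition}
A \emph{consistent path system} $\cP$ in $G=(V,E)$ contains exactly one path $P_{u,v}=P_{v,u}$ for all $u,v\in V$, and contains all subpaths of its members. One-vertex paths are included. For $w:E\to(0,\infty)$, let $d_w$ be the shortest-path distance. The \emph{distortion} $\Delta(\cP)$ is the infimum of those $\alpha\ge1$ for which some $w$ satisfies
\begin{equation}\label{eq:alpha}
        w(P_{u,v})\le\alpha\,d_w(u,v)\qquad(u,v\in V).
\end{equation}
\end{definition}

Two members of $\cP$ are disjoint or intersect in a common subpath. Hence a member of $\cP$ has at most two edges that touch another member without belonging to it. Two paths \emph{part at} $x$ if both contain $x$ and some edge at $x$ belongs to exactly one of them. Two members of $\cP$ part at no more than two vertices. For $P\in\cP$ and $X\subseteq V$, put
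\[
        \partial_XP=\{e\in E(X): e\text{ has an end on }P\text{ and is not an edge of }P\}.
\]

A \emph{demand} $D$ gives each nontrivial member of $\cP$ a nonnegative \emph{mass}, not all masses being zero. The mass of a family of paths is the sum of their masses. The \emph{load} $c(e)$ is the mass of the paths that use $e$, and $c(F)=\sum_{e\in F}c(e)$. For disjoint vertex sets $A,B$, we write $c(A,B)$ for the total load on the edges between them. Finally, $\sep(F)$ is the mass of the paths whose ends lie in different components of $G-F$.

\begin{lemma}\label{lem:dual}
Suppose that for every demand there is a set $F\subseteq E$ with $\sep(F)>0$ and $c(F)\le\beta\sep(F)$. Then $\Delta(\cP)\le\beta$.
\end{lemma}

\begin{proof}
Let $\alpha>\beta$, and consider all pairs $(P,Q)$ in which $P\in\cP$ is nontrivial and $Q$ is a path with the same ends. If some $w\ge0$ satisfies $w(P)<\alpha w(Q)$ for all these pairs, then a small positive perturbation of $w$ satisfies \eqref{eq:alpha}. Otherwise, linear programming duality gives numbers $y_{P,Q}\ge0$, not all zero, with
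\[
        \sum y_{P,Q}\mathbf 1_{E(P)}\ge\alpha\sum y_{P,Q}\mathbf 1_{E(Q)}
\]
on every edge. For the demand $D(P)=\sum_Qy_{P,Q}$ we get $c(F)\ge\alpha\sep(F)$ for every $F$, a contradiction.
\end{proof}

Both lower bounds use the following setting. The vertices of a graph are divided into \emph{columns}, arranged in a cyclic order. Each edge is either \emph{vertical}, inside a column, or \emph{horizontal}, between consecutive columns. A path is \emph{monotone} if all its horizontal edges run in the same direction and their number is less than half the number of columns. Fix auxiliary positive costs such that distinct paths have distinct costs and each vertical edge costs more than all horizontal edges together. Let $M_{u,v}$ be the cheapest monotone $u$--$v$ path, when one exists. All monotone paths with the same ends pass through the same columns. Therefore every subpath of $M_{u,v}$ is the cheapest monotone path between its ends.

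\begin{proposition}\label{prop:cross}
For every even $m\ge2$, there is a graph with $(m+1)(2m^2+1)+4$ vertices and crossing number at most one that has a consistent path system of distortion at least $(m/1480)^{1/4}$.
\end{proposition}

\begin{proof}
Take the grid with rows $0,\ldots,m$, from bottom to top, and columns $0,\ldots,2m^2$. For $0\le i<m$ and $1\le j\le m$, delete from column $2(im+j)-1$ the edge between rows $j-1$ and $j$. Each odd column now has one \emph{gap}. Add a vertex $a$ joined to the two ends of column $0$, a vertex $b$ joined to the two ends of column $2m^2$, and the edge $ab$. Regard $a$ and $b$ as columns. There are then $2m^2+3$ columns in cyclic order, and a monotone path has at most $m^2+1$ horizontal edges. Since the even columns are intact, any two vertices in different columns are joined by a monotone path.

Add a vertex $s$ joined to $a$, to $b$ and to the whole top row, a vertex $t$ joined to the bottom vertices of the odd columns, and the edge $st$. These two vertices belong to no column. The graph has a drawing in which only $ab$ and $st$ cross.

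The \emph{spine} of an odd column starts just below the gap, descends to $t$, uses $ts$, and descends from $s$ to just above the gap. The spine of any other column starts with $ts$ and then descends the column. If $u$ and $v$ lie on a common spine, let $P_{u,v}$ be the subpath of that spine. Otherwise let $P_{u,v}=M_{u,v}$. A subpath of $M_{u,v}$ with both ends in one column is vertical, and so lies on a spine. Hence the system is consistent.

Suppose that $w$ satisfies \eqref{eq:alpha}. Let $Z$ be the total weight of all rows and of the $m$ columns $2im$ with $0\le i<m$. The ends of the gap in column $2(im+j)-1$ are joined by a path that follows rows $j-1$ and $j$ to column $2im$ and uses one edge there. No edge lies on more than two of these $m^2$ paths. So the spines of the odd columns have total weight at most $2\alpha Z$. Divide the odd columns into four consecutive groups of equal size. In each group choose a column whose spine has weight at most
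\[
        \sigma=8\alpha Z/m^2 .
\]

The top row forms a cycle together with $a$ and $b$. The chosen columns cut it into four arcs, each with at most $m^2+1$ edges. Each arc is the only monotone path between its ends with no vertical edge, so it is prescribed. Its ends are within distance $2\sigma$ through $s$. Hence the top row has weight at most $8\alpha\sigma$. Using $t$, we get the same bound for the bottom row.

Every even column is prescribed. Its ends are joined through the top row, the edge $st$ and the bottom row by a route of weight at most $16\alpha\sigma+\sigma$. So it has weight at most $17\alpha^2\sigma$. The even column $m^2$ cuts each row into two prescribed halves. The ends of a half are joined through two even columns and the top row, so each half has weight at most $42\alpha^3\sigma$. Therefore
\[
        Z\le84(m+1)\alpha^3\sigma+17m\alpha^2\sigma\le185\,m\,\alpha^3\sigma=1480\,\alpha^4Z/m . \qedhere
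\]
\end{proof}

\begin{proposition}\label{prop:planar}
For every $h\ge2$, there is a planar graph with $O(h2^h)$ vertices that has a consistent path system of distortion at least $\frac12(h-1)^{1/3}$.
\end{proposition}

\begin{proof}
\emph{The graph.} The \emph{level} of a position $q\in\mathbb Z/(3\cdot2^h)\mathbb Z$ is the largest $j\le h$ such that $2^j$ divides $q$. Around a circle, place one vertex $p_q$ for each odd $q$, and a path $x_qp_qy_q$ for each even $q$. These are the bottom vertices of the columns. For each $q$ of level $j<h$, draw two \emph{arcs} outside the circle, one from $p_q$ to $x_{q+2^j}$ and one from $p_q$ to $y_{q-2^j}$. There is one arc for each dyadic interval of length less than $2^h$. The arcs are nested like these intervals, so they can be drawn without crossings.

Subdivide each arc once above every bottom vertex that it passes over. Join the vertices of each column into a path, from the bottom upwards. Finally, join a vertex $z$ inside the circle to all bottom vertices. The graph is planar and has $O(h2^h)$ vertices. The columns and the edges at $z$ form a spanning tree $T_0$.

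\emph{The system.} Choose the auxiliary costs so that each arc costs nearly $1$ and the edges $x_qp_q$ and $p_qy_q$ cost nearly $0$. For odd $v$, the monotone paths from $p_v$ to $p_{v+2^h}$ with no vertical edge correspond to the partitions of $[v,v+2^h]$ into dyadic intervals. The cheapest one corresponds to the partition into maximal dyadic intervals. Call it the \emph{line} $\Lambda_v$. The lengths of its intervals increase until it reaches a position of level $h$, and then decrease.

Call two vertices in different columns \emph{covered} if some line passes weakly below both, each in its own column. Let $P_{u,v}=M_{u,v}$ for a covered pair; this path exists because we may descend to the line, follow it and ascend. For all other pairs, let $P_{u,v}$ be the path in $T_0$.

Moving the vertices of an uncovered pair downwards keeps it uncovered, so subpaths of prescribed tree paths are prescribed. Now let $u,v$ be covered by a line $\Lambda$. If $M_{u,v}$ went strictly below $\Lambda$, then by planarity it would meet $\Lambda$ before and after doing so. This would give two different cheapest monotone paths with the same ends. So $M_{u,v}$ stays weakly above $\Lambda$, and any two of its vertices are covered or lie in one column. Hence the system is consistent. It contains all the lines.

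\emph{The inequalities.} Suppose that $w$ satisfies \eqref{eq:alpha}. Put
\[
        Z=\sum_{v\text{ odd}}w(\Lambda_v),\qquad S=\sum_{v\text{ odd}}w(zp_v).
\]
The ends of each line are joined through $z$, so $Z\le2\alpha S$.

Let $q$ have level $j$ with $1\le j<h$. Let $\tau_q$ be the total weight of the two arcs at $p_q$ and the two edges $x_qp_q$ and $p_qy_q$. The $2^{j-1}$ lines that start in $(q-2^j,q)$ use $x_qp_q$ and the right arc. The $2^{j-1}$ lines that end in $(q,q+2^j)$ use the left arc and $p_qy_q$. Summing over all such $j$ and $q$ gives
\[
        \sum_{j,q}2^{j}\tau_q\le2Z .
\]
Every line through $p_q$ uses one of the two arcs at $p_q$, so no line contains both $x_q$ and $y_q$. Thus $P_{x_q,y_q}=x_qzy_q$, and $w(zx_q)\le\alpha\tau_q$.

Let $v$ be one of the $2^j$ odd positions in $(q-2^j,q+2^j)$. One of the arcs at $p_q$ passes over $p_v$, at a vertex $u$. The path $P_{z,u}$ contains $zp_v$. Comparing it with the route along the arc and through $p_q$ and $x_q$ gives
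\[
        w(zp_v)\le\alpha(\tau_q+\alpha\tau_q)\le2\alpha^2\tau_q .
\]
For each $j$, every odd $v$ occurs in this way for exactly one $q$. Therefore
\[
        (h-1)S\le2\alpha^2\sum_{j,q}2^j\tau_q\le4\alpha^2Z\le8\alpha^3S . \qedhere
\]
\end{proof}

\section{Faces, rays and Davenport--Schinzel sequences}

The upper bound rests on two published results.

\begin{theorem}[Robertson and Seymour \cite{RS}]\label{thm:RS}
For every graph $H$ of crossing number at most one, there is an integer $k$ such that every $H$-minor-free graph is obtained by clique-sums of order at most three from planar graphs and graphs of treewidth less than $k$.
\end{theorem}

\begin{theorem}[Szemer\'edi \cite{Sz}]\label{thm:DS}
Fix $s$. A sequence on $m$ symbols with no two equal consecutive terms and no alternating subsequence $abab\ldots$ of length $s$ has length $O(m\log^*m)$.
\end{theorem}

Let $G$ be as in Theorem~\ref{thm:RS}, with $n\ge2$ vertices and $k\ge6$, and let $\cP$ be a consistent system in $G$. Adding edges to $G$ cannot decrease $\Delta(\cP)$. So we may restore the edges deleted in the clique-sums, triangulate the planar summands, and split them along separating triangles. We may also replace each summand of small treewidth by the bags of a tree-decomposition, and make those bags complete. After removing redundant bags, we obtain a tree-decomposition $(T,(V_t))$ with at most $n$ nodes and the following properties.

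Every adhesion set $V_t\cap V_{t'}$, $tt'\in E(T)$, is a nonempty clique. Every node $t$ is either \emph{small} or \emph{planar}. If $t$ is small, then $G_t=G[V_t]$ is complete and $|V_t|\le k$. If $t$ is planar, then $G_t$ is a triangulation of the sphere with at least five vertices and no separating triangle. In the latter case every clique of $G_t$ lies on a facial triangle. This notation is fixed for Sections~3 and~4.

A \emph{branch} at $t$ is a component of $T-t$. Each vertex outside $V_t$ lies in the bags of exactly one branch. We use two standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item If $W\subseteq V$ is connected, then the nodes whose bags meet $W$ form a subtree. The set $W$ meets the adhesion set of every edge of this subtree, and each nonempty set $W\cap V_t$ is connected.
\item The vertices of a path that lie in $V_t$ form, in their order, a path in $G_t$, called its \emph{trace}. The part of the path between two consecutive vertices of the trace is either an edge or runs through one branch. In the second case both vertices lie in the adhesion set of that branch. The same holds for cycles.
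\end{enumerate}

The \emph{faces} of a planar node are its facial triangles. A small node $t$ has the single face $V_t$. Faces of different nodes are regarded as distinct. For every edge $tt'$ of $T$, fix a face of $t$ and a face of $t'$ that contain the adhesion set, and call them the \emph{portals} of $tt'$.

\begin{definition}
Let $F\subseteq E$. An edge $ab$ of $G_t$ is \emph{blocked in $t$} if $P_{a,b}$ has no edge in $F$ and no internal vertex in $V_t$. The graph $\Gamma_F$ has the faces as its vertices. It joins the two portals of every edge of $T$. It also joins two faces of a planar node $t$ when they share an edge that is not blocked in $t$. Faces in the same component of $\Gamma_F$ are \emph{linked}.
\end{definition}

Enlarging $F$ can only add edges to $\Gamma_F$.

\begin{lemma}\label{lem:faces}
Let $F\subseteq E$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $ab\in E$ and $P_{a,b}$ has an edge in $F$, then all faces containing $ab$ are linked.
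\item If $X$ is solid and $\delta X\subseteq F$, then all faces that meet both $X$ and $V\setminus X$ are linked.
\item Let $S\in\cP$, and suppose that $F$ contains every edge that touches $S$ without belonging to it. Then all faces that meet $S$ are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, the nodes having a face of the stated kind form a subtree, and the portals along this subtree are of the stated kind. So it suffices to consider one planar node $t$.

Part (a) is then immediate. In (b), both sides of the cut are connected in $G_t$ by (T1), so the cut is dual to a cycle. None of its edges is blocked. In (c), if $v\in S$ and $vw$ is blocked in $t$, then $P_{v,w}\subseteq S$, so $vw$ is an edge of the trace of $S$. Walking around this trace visits all faces that meet it and crosses none of its edges.
\end{proof}

Let $X$ be solid and let $z\notin X$. The \emph{ray} of a vertex $x$ in $X$ is the maximal initial part of $P_{x,z}$ that lies in $X$. By consistency, a ray contains the ray of each of its vertices.

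\begin{lemma}\label{lem:rays}
Let $\omega:X\to[0,\infty)$ and $\theta>0$. One can delete at most $2k\,\omega(X)/\theta$ rays from $G[X]$ so that every remaining component $X'$ is solid, satisfies $\omega(X')\le\theta$, and has all its neighbors in $X$ on at most $2k$ of the deleted rays.
\end{lemma}

\begin{proof}
We first construct a tree-decomposition of $G[X]$ in which every bag is a union of at most $k$ rays. Let $t$ be planar. Join each $x\in V_t\cap X$ to the next vertex of its ray that lies in $V_t$, if there is one. By (T2), this gives a rooted forest in $G_t$.

Suppose that $V_t\not\subseteq X$. Then $V_t\setminus X$ is connected, and every root $x$ has a neighbor in it. Indeed, let $y$ be the first vertex of $P_{x,z}$ outside $X$. If $y\in V_t$, then $xy$ is an edge of the trace. Otherwise $y$ lies in a branch whose adhesion set contains $x$ and, by (T1), also meets $V\setminus X$. If instead $V_t\subseteq X$, then $V\setminus X$ lies in one branch, and all roots belong to its adhesion set. In both cases the forest extends to a rooted spanning tree of $G_t$ in which every root path meets $X$ within two rays, both starting on that root path.

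The faces of $G_t$, joined across the edges outside this spanning tree, form a tree. Assigning to each face the union of the root paths of its three vertices gives a tree-decomposition of $G_t$, as in \cite{Epp}. Glue these decompositions and the small bags along the portals, and restrict all bags to $X$. Then replace each bag by the union of the rays of its vertices. The result is still a tree-decomposition, because the vertices whose rays contain a given vertex form a connected set. Each bag is now a union of at most $k$ rays.

Root this decomposition. Repeatedly select a deepest node whose subtree contains unprocessed vertices of total weight greater than $\theta$, and declare those vertices processed. At most $\omega(X)/\theta$ nodes are selected. Closing the selected set under least common ancestors at most doubles its size. After this, each remaining component of the tree is adjacent to at most two selected nodes. Delete the rays in the selected bags. The bounds on weights and neighbors follow. Every ray has a neighbor outside $X$, so the remaining components are solid.
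\end{proof}

The last tool counts pairs of paths that meet near a fixed face. Consider a family of paths with masses in a triangulation of the sphere. The \emph{length} of a dual edge is the mass of the paths that use the corresponding primal edge. A \emph{site} is either a vertex or a \emph{corner}, which is a pair of edges of one face. The paths \emph{at} a site are those that contain the vertex, or that use one of the two edges of the corner.

\begin{lemma}\label{lem:sites}
Consider at most $n^3$ paths of total mass $M$, any two of which are disjoint or intersect in a common subpath. Fix a face $f_0$, a number $\rho>0$ and a set of sites. Suppose that the paths at each site have mass at most $\rho$, and that each site lies on a face at dual distance at most $\rho$ from $f_0$. Then the sum of $D(J)D(J')$ over all pairs of paths $J,J'$ at a common site is $O(\rho M\log^*n)$.
\end{lemma}

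\begin{proof}
We may discard a corner if the common vertex of its two edges is itself a site. Draw a shortest-path tree of the dual graph, rooted at a point inside $f_0$ and crossing edges at their midpoints. For each site, add a branch inside the face given by the hypothesis. For a vertex, the branch ends at that vertex. For a corner, it forks close to the corner and has one tip on each of the two edges. The result is a plane tree.

The \emph{route} of a site $\sigma$ is the part of this tree that leads from the root to $\sigma$. Let $A(\sigma)$ be the set of paths that meet this route. Its mass is at most $2\rho$. Discard all paths that meet no route.

List the sites in their order around the tree, starting at the root. Divide the list greedily into blocks, closing a block as soon as the paths at its sites have mass at least $20\rho$. If there are $B$ closed blocks, then the sum in the statement is at most
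\[
        B(21\rho)^2+20\rho M .
\]
It remains to show that $B=O((M/\rho)\log^*n)$.

Sample each path $J$ independently with probability $D(J)/(4\rho)$. Consider a closed block $\beta$, and a path $J$ at a site $\sigma$ of $\beta$ that meets neither the route of the first site of $\beta$ nor that of the last. For each $\beta$, such paths have mass at least $16\rho$. Fix one $\sigma$ for each such pair $(\beta,J)$. Let $p$ be the first point of $J$ on the way from the root to a tip of $\sigma$ that lies on $J$. The sites beyond $p$ form an interval of the list. This interval contains $\sigma$ but neither end of $\beta$, so it lies inside $\beta$.

Call $(\beta,J)$ \emph{visible} if $J$ is the only sampled path in $A(\sigma)$. This has probability at least $D(J)/(8\rho)$, so the expected number of visible pairs is at least $2B$. The points $p$ of the visible pairs are the distinct leaves of a subtree containing the root. This subtree meets the sampled paths only in these points, and each of them lies on just one sampled path.

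List the paths of the visible pairs in the order of their points around the subtree. The blocks appear consecutively, and no path appears twice in one block. So after deleting at most $B$ terms, no two consecutive terms are equal.

For two sampled paths $J$ and $J'$, the point sets $J\setminus J'$ and $J'\setminus J$ have at most four components in total. These components are pairwise disjoint. By the Jordan curve theorem, no two of them occur in the pattern $abab$ around the subtree. A sequence on four symbols without this pattern has at most seven runs. Hence $J$ and $J'$ have no alternation of length eight. The expected number of sampled paths is at most $M/(4\rho)$, so Theorem~\ref{thm:DS} gives $2B-B=O((M/\rho)\log^*n)$.
\end{proof}

\section{The upper bound and proof of the classification}

\begin{theorem}\label{thm:upper}
Let $H$ have crossing number at most one. Every consistent path system in an $H$-minor-free graph with $n$ vertices has distortion $O_H(\log^{12}n)$.
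\end{theorem}

We work in the setting of Section~3, and implied constants may depend on $k$. Fix a demand, and let $\alpha$ be the least value of $c(F)/\sep(F)$ over all edge sets $F$ with $\sep(F)>0$. By Lemma~\ref{lem:dual}, it suffices to prove that $\alpha=O(\log^{12}n)$. We may assume that $\alpha\ge33$. Put
\[
        \ell=\lceil\log_2n\rceil,\qquad
        \eta=\frac1{100k\ell},\qquad
        \lambda=\frac{4\ell}{\eta},\qquad
        L=1000\lambda\ell .
\]
The proof begins with two extremal choices.

\medskip
\noindent\emph{A smallest pocket.}
Consider triples $(U,\pi,Y)$ of the following kind. The path $\pi$ belongs to $\cP$. The set $Y$ is connected, is disjoint from $\pi$, and contains a neighbor of each end of $\pi$. The set $U$ is a component of $G-(\pi\cup Y)$. When $\pi$ is a single vertex, we also allow $Y=\varnothing$. Such a triple is a \emph{pocket} if
\[
        c(U,\pi)>32\,c(U,Y).
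\]
Pockets exist: take $Y=\varnothing$, and let $\pi$ be an end of a path of positive mass. Fix a pocket $(U,\pi_0,Y_0)$ with $|U|$ as small as possible. The set $U$ is solid. Put $b=c(U,\pi_0)$, so that $c(\delta U)\le33b/32$. Fix a vertex $z$ of $\pi_0$. All rays below are directed towards $z$.

A path of $\cP$ is \emph{confined} if both its ends are in $U$ and it lies in $U\cup\pi_0$. Suppose that $P\in\cP$ meets $U$ and uses no edge between $U$ and $Y_0$. It cannot have both ends outside $U$, since it would then leave $\pi_0$ and return to it. If it has both ends in $U$, then it is confined, by consistency. Otherwise $\delta U$ separates its ends. So the paths that meet $U$ and are not confined have mass at most
\begin{equation}\label{eq:external}
        c(U,Y_0)+c(\delta U)/\alpha\le b/16 .
\end{equation}

\medskip
\noindent\emph{A most efficient edge set.}
Let $F\supseteq\delta U$ be a set of edges, each having an end in $U$. By Lemma~\ref{lem:faces}(b), the faces that meet both $U$ and $V\setminus U$ lie in one component of $\Gamma_F$. Call the faces of this component \emph{main} for $F$. An edge of a prescribed path is \emph{catching} for $F$ if it belongs to $F$ and the faces containing it are main. By Lemma~\ref{lem:faces}(a), either all of these faces are main or none is. Let $N(F)$ be the mass of the paths that have a catching edge.

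Fix $F$ maximizing $L\,N(F)-c(F)$, and write $N=N(F)$ and $K=c(F)$. The paths that have a catching edge for this $F$ are \emph{old}. All other paths are \emph{new}. A path uses at most two edges between $U$ and $\pi_0$, so $N(\delta U)\ge b/2$. Hence $LN-K\ge Lb/2-2b\ge Lb/4$, and
\begin{equation}\label{eq:NK}
        b/4\le N\le K\le LN .
\end{equation}
Maximality also has the following consequence.
\begin{enumerate}[label=(M)]
\item Let $F'$ be a set of edges, each having an end in $U$. Then the new paths that have a catching edge for $F\cup F'$ have mass at most $c(F')/L$.
\end{enumerate}

A \emph{target} is a confined old path of mass at least $N/(2n^2)$. Old paths meet $U$, so by \eqref{eq:external} and \eqref{eq:NK} the targets have mass at least $N/2$. We will separate the ends of all targets at cost $O(\ell^{12}N)$. A solid set $X\subseteq U$ is \emph{active} if it contains both ends of a target.

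\begin{lemma}\label{lem:link}
Let $X$ be active. There is a set $F_X\supseteq\delta X$ of edges, each having an end in $U$, such that $c(F_X)\le33\,c(\delta X)$ and some face meeting $X$ is main for $F\cup F_X$.
\end{lemma}

\begin{proof}
Let $P$ be a target with both ends in $X$. If a catching edge of $P$ has an end in $X$, take $F_X=\delta X$. Otherwise, some maximal subpath $\gamma$ of $P$ outside $X$ contains a catching edge. Orient $\gamma$, and let $e$ be its first catching edge. Deleting $e$ splits $\gamma$ into an initial part $\gamma_1$ and a final part $\gamma_2$. Every edge of $P$ in $\delta U$ is catching, so $\gamma_1\subseteq U$. Close $\gamma$ into a cycle $C$ by a path $Q$ in $X$. The cyclic order along $C$ is $Q,\gamma_1,\gamma_2$.

Let $F_X$ consist of $\delta X$ and the sets $\delta W$, where $W$ ranges over the components of $G-(\gamma\cup X)$ that are contained in $U$. Each such $W$ is smaller than $U$, so $(W,\gamma,X)$ is not a pocket. Thus $c(W,\gamma)\le32\,c(W,X)$, and summing gives $c(F_X)\le33\,c(\delta X)$.

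The set $Z=Y_0\cup(\pi_0\setminus\gamma)$ is connected or empty, because $\gamma$ meets $\pi_0$ in a subpath. It is disjoint from $C$, because $P$ is confined. Let $\widehat Z$ be the component of $G-V(C)$ that contains $Z$, with $\widehat Z=\varnothing$ if $Z=\varnothing$. We claim that
\begin{equation}\label{eq:open}
        v\in\gamma_1,\quad vw\in E,\quad w\notin\gamma\cup\widehat Z
        \quad\Longrightarrow\quad
        P_{v,w}\text{ has an edge in }F_X .
\end{equation}
This is clear if $w\in X$. Otherwise, let $W$ be the component of $w$ in $G-(\gamma\cup X)$. It avoids $\gamma\cup\widehat Z$, which contains all neighbors of $U$ outside $U$. Since $w$ is adjacent to $v\in U$, it follows that $W\subseteq U$. Then $P_{v,w}$ uses an edge of $\delta W$, proving \eqref{eq:open}.

Let $t_0,\ldots,t_m$ be a shortest path in $T$ from a node whose bag contains $e$ to a node whose bag meets $Q$. Let $f_0$ be a face of $t_0$ containing $e$; it is main. For $i\ge1$, let $f_i$ be the portal of $t_i$ towards $t_{i-1}$. It suffices to link $f_i$ in $\Gamma_{F\cup F_X}$ to the portal of $t_i$ towards $t_{i+1}$ when $i<m$, and to a face meeting $Q$ when $i=m$. This is trivial if $t=t_i$ is small, so let $t$ be planar.

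The bag $V_t$ meets both $\gamma_1$ and $\gamma_2$. This is clear for $i=0$. For $i\ge1$, the adhesion set of $t_{i-1}t_i$ avoids $Q$ and meets each of the connected sets $\gamma_1\cup Q$ and $\gamma_2\cup Q$.

Let $u$ be the last vertex of $\gamma_1$ in $V_t$, and let $u'$ be the first vertex of $\gamma_2$ in $V_t$. If $i=0$, then $uu'=e$. Otherwise the part of $C$ from $u$ to $u'$ runs through the branch containing $t_{i-1}$. In both cases $f_i$ contains $uu'$, and $P_{u,u'}$ contains $e$.

Next, let $y$ be the first vertex of $\gamma_1$ in $V_t$, and let $y'$ be the vertex of $V_t$ that precedes it on $C$. If $i=m$, then $y'\in Q$. If $i<m$, then $y'\in\gamma_2$, and the part of $C$ from $y'$ to $y$ contains $Q$. In that case the portal towards $t_{i+1}$ contains $yy'$, and $P_{y,y'}$ contains $e$. By Lemma~\ref{lem:faces}(a), it remains to link some face containing $uu'$ to some face containing $yy'$.

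If $C$ has only two vertices in $V_t$, then these two edges coincide. Otherwise the trace of $C$ is a cycle in $G_t$. By (T1), one of the two discs that it bounds contains no vertex of $\widehat Z$. Walk inside this disc along the trace from $uu'$ to $yy'$, turning around the vertices of $\gamma_1\cap V_t$. Every edge crossed has the form $vw$ with $v\in\gamma_1$ and $w\notin\widehat Z$, and is not an edge of the trace. If $w\in\gamma$, then $P_{v,w}$ is a subpath of $\gamma$ with an internal vertex in $V_t$. If $w\notin\gamma$, then \eqref{eq:open} applies. So no edge crossed is blocked.
\end{proof}

Designate one end of each old path as its \emph{first end}. For $X\subseteq U$, put
\[
        \mu(X)=c(\delta X)+L\cdot(\text{mass of the old paths whose first end is in }X).
\]
The old paths that meet $X$ have mass at most $\mu(X)$. Those contained in $X$ have mass at most $\mu(X)/L$.

A vertex $x$ is \emph{$r$-accessible} if the old paths through $x$ have mass at most $r$, and there is a set $F'$ with $c(F')\le74r$ such that all faces containing $x$ are main for $F\cup F'$.

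\begin{lemma}\label{lem:new}
Let $X$ be active with $\mu(X)\le r$. If $P\in\cP$ is not contained in $X$, then the new paths that use an edge of $\partial_XP$ have mass at most $74r/L$. Moreover, every vertex of $X$ is $r$-accessible.
\end{lemma}

\begin{proof}
Let $x_0\in X$ lie on the face given by Lemma~\ref{lem:link}. Put $P'=P_{x_0,z}$ and
\[
        F'=F_X\cup\partial_XP\cup\partial_XP' .
\]
Let $S$ be a maximal subpath of $P$ or $P'$ inside $X$. By Lemma~\ref{lem:faces}(c), the faces that meet $S$ are linked in $\Gamma_{F\cup F'}$. One of them contains an edge of $\delta X$. By Lemma~\ref{lem:faces}(b), the faces obtained from the different subpaths $S$ are therefore linked to one another. One of these faces contains $x_0$ and is main, so all are main.

Let $\nu$ be the mass of the new paths that use an edge of $\partial_XP\cup\partial_XP'$. Each of them has a catching edge for $F\cup F'$. Any prescribed path uses at most four edges of $\partial_XP\cup\partial_XP'$, so (M) gives
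\[
        L\nu\le c(F')\le33r+4(r+\nu).
\]
Since $L\ge8$, we obtain $\nu\le74r/L$ and $c(F')\le74r$. Taking $P=P_{x,z}$ shows that each $x\in X$ is $r$-accessible.
\end{proof}

Deleting the edges of $F$ splits each old path into subpaths, possibly single vertices. Call these \emph{pieces}, and give each piece the mass of its path. Pieces of different old paths are regarded as distinct. There are at most $n^3$ pieces, and their total mass is at most $N+K\le2K$. For $X\subseteq V$, put
\[
        \Pi(X)=\sum_{x\in X}\ \sum_{J,J'\text{ part at }x}D(J)D(J'),
\]
where $(J,J')$ ranges over ordered pairs of pieces.

\begin{lemma}\label{lem:zone}
If every vertex of $X$ is $r$-accessible, then $\Pi(X)=O(rK\ell^6)$.
\end{lemma}

\begin{proof}
Decompose $T$ recursively into \emph{regions}. The whole tree is a region. In each region $R$ choose a centroid, called its \emph{center}. The components left after deleting the center are the \emph{subregions} of $R$. The recursion has at most $\ell+1$ levels, so at most $\ell$ edges of $T$ leave any region.

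The vertices in the adhesion sets of these edges are the \emph{terminals} of the region. There are at most $s=k\ell$ of them. The other vertices in its bags form its \emph{interior}, and the prescribed paths between its terminals are its \emph{lanes}. Regions on the same level have disjoint interiors. Say that a piece \emph{ends in} $R$ if it has an end in the interior of $R$. Each piece ends in $O(\ell)$ regions. If a piece contains an interior vertex $x$ of $R$ and does not end in $R$, then it contains a lane through $x$ whose internal vertices are all interior.

Suppose that $J$ and $J'$ part at $x\in X$. Assign this triple to the deepest region $R$ such that $x$ is interior to $R$ and at least one of the two pieces ends in $R$. At the cost of a factor of two, assume that $J$ ends in $R$. Let $t$ be the center of $R$. Either $x\in V_t$, or $x$ is interior to a subregion $R'$ in which neither piece ends. In the second case, two lanes of $R'$ part at $x$, which leaves at most $2s^4$ possibilities for $x$ in each $R'$.

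Fix $R$ and $J$. In each of the following three cases there are $O(s^5)$ possibilities for $x$.
\begin{enumerate}[label=(\roman*)]
\item The piece $J'$ does not end in $R$. Then $J$ parts at $x$ from a lane of $R$.
\item The node $t$ is small. Then $|V_t|\le k$. At most $\ell$ subregions are incident with an edge of $T$ that leaves $R$, and $J$ passes through at most $k$ of the others.
\item The vertex $x$ is interior to one of the at most $\ell$ subregions incident with an edge of $T$ that leaves $R$.
\end{enumerate}
For each $x$, the possible pieces $J'$ have mass at most $r$. Summing over $R$ and $J$, these three cases contribute $O(rK\ell^6)$.

In the remaining case, $t$ is planar and both pieces end in $R$. We apply Lemma~\ref{lem:sites} to the traces in $G_t$ of the pieces that end in $R$. If $x\in V_t$, take $x$ as a site, and let $f$ be a face of $t$ containing it. Otherwise $x$ is interior to a subregion $R'$ that is a whole branch at $t$. Let $f$ be the portal of $t$ towards $R'$. The pieces $J$ and $J'$ pass through $x$ along two different lanes of $R'$, so their traces use two different edges of $f$. Take this corner as a site. Any piece whose trace uses one of these two edges contains the corresponding lane, and hence contains $x$. In both cases the paths at the site have mass at most $r$.

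If some face of $t$ is main for $F$, let $f_0$ be such a face. Otherwise all main faces lie in one branch at $t$, and we let $f_0$ be the portal towards that branch. Let $F'$ witness that $x$ is $r$-accessible. Each edge of $T$ corresponds to a bridge of $\Gamma_{F\cup F'}$. Hence either $f=f_0$, or some dual path in $G_t$ joins $f_0$ to $f$ and crosses no edge that is blocked for $F\cup F'$.

Suppose that this dual path crosses an edge $vw$ of the trace of a piece. Then $P_{v,w}$ is a subpath of that piece, so it has no edge in $F$, and it has no internal vertex in $V_t$. It must therefore have an edge in $F'$. Different edges of one trace correspond to edge-disjoint subpaths. So the dual path has length at most $c(F')\le74r$.

Thus Lemma~\ref{lem:sites} applies with $\rho=74r$. Each pair parts at no more than two vertices. So $R$ contributes $O(r\log^*n)$ times the mass of the pieces that end in $R$. The sum over all regions is $O(rK\ell\log^*n)$.
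\end{proof}

The next lemma is one round of the cutting process.

\begin{lemma}\label{lem:halve}
Let $X$ be active with $\mu(X)\le r$. There are a set $E_X\subseteq E(X)$ and disjoint solid sets $X_1,\ldots,X_q\subseteq X$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every path in $G[X]-E_X$ belongs to $\cP$ or lies in some $X_i$.
\item $\mu(X_i)\le r/2$ for all $i$, and $\sum_i\mu(X_i)\le\mu(X)+c(E_X)$.
\item $c(E_X)\le\mu(X)/\ell+2\,c(F\cap E(X))+6\lambda\,\Pi(X)/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an old path \emph{crossing} if it uses an edge of $\delta X$. Sample each crossing path $P$ independently with probability $\min\{1,\lambda D(P)/r\}$. Let $E_1$ be the union of the sets $\partial_XP$ over all sampled paths.

Suppose that an old path $P'$ uses an edge of $\partial_XP\setminus F$, and let $x$ be an end of this edge on $P$. Then the pieces of $P$ and $P'$ through $x$ part at $x$. So the expected load of the old paths on $E_1\setminus F$ is at most $2\lambda\Pi(X)/r$. The expected number of sampled paths is at most $\lambda\mu(X)/r$. By Lemma~\ref{lem:new}, the expected load of the new paths on $E_1$ is at most $148\lambda\mu(X)/L$. By Markov's inequality, with probability at least $1/2$ we have
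\begin{equation}\label{eq:E1}
        c(E_1)\le\frac{\mu(X)}{3\ell}+c(F\cap E(X))+\frac{4\lambda\,\Pi(X)}r .
\end{equation}
Now let $S\in\cP$, and suppose that the crossing paths that meet $S$ have mass greater than $\eta r$. The probability that none of them is sampled is at most $e^{-\lambda\eta}\le n^{-4}$. There are at most $n^2$ choices of $S$. So we can fix a sample that satisfies \eqref{eq:E1} and meets every such $S$.

Delete the vertices of the sampled paths from $G[X]$. Each maximal subpath of a sampled path inside $X$ has a neighbor outside $X$, so the remaining components $X'$ are solid. They satisfy
\[
        \sum\mu(X')\le\mu(X)+c(E_1).
\]

Let $S$ be the ray of a vertex $x$ in such a component $X'$. It avoids the sample, so the crossing paths that meet it have mass at most $\eta r$. The old paths contained in $X$ have mass at most $r/L$. Since $\partial_{X'}S\subseteq\partial_XP_{x,z}$, Lemma~\ref{lem:new} bounds the new paths that use $\partial_{X'}S$. Hence
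\begin{equation}\label{eq:ray}
        c(\partial_{X'}S)\le2\,(\eta r+75r/L)\le4\eta r .
\end{equation}

For $v\in X'$, let $\omega(v)$ be the load on the edges of $\delta X'$ at $v$, plus $L$ times the mass of the old paths with first end $v$. Then $\omega(X')=\mu(X')$. Apply Lemma~\ref{lem:rays} to each $X'$ with $\theta=r/4$. Let $E_2$ be the union of the sets $\partial_{X'}S$ over all deleted rays, and let $X_1,\ldots,X_q$ be all the remaining components. Put $E_X=E_1\cup E_2$.

A path in $G[X]-E_X$ that meets a sampled path is a subpath of it. If it meets no sampled path, then it lies in some $X'$, and the same applies to the deleted rays. This proves (a).

By \eqref{eq:ray}, $\mu(X_i)\le r/4+2k\cdot4\eta r\le r/2$. Every edge of $\delta X_i$ lies in $\delta X\cup E_X$, and no edge joins two of the sets $X_i$. This proves (b).

At most $8k\mu(X')/r$ rays are deleted from $X'$. Therefore
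\[
        c(E_2)\le32k\eta\sum\mu(X')\le\frac{\mu(X)+c(E_1)}{3\ell}.
\]
Together with \eqref{eq:E1}, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $r_i=2LN/2^i$ and $\cX_0=\{U\}$. The set $U$ is active, and $\mu(U)\le K+LN\le r_0$. Suppose that $\cX_i$ is a family of disjoint active sets with $\mu\le r_i$. Apply Lemma~\ref{lem:halve} to each of its members with $r=r_i$, and let $\cX_{i+1}$ consist of the resulting sets that are active.

An active set contains the first end of a target, so it has $\mu\ge LN/(2n^2)$. Hence $\cX_i$ is empty for $i=2\ell+3$.

Let $A_i$ be $\mu(U)$ plus the total load on the sets $E_X$ produced in the first $i$ rounds. By Lemma~\ref{lem:halve}(b), $\sum_{X\in\cX_i}\mu(X)\le A_i$. By Lemmas~\ref{lem:new} and~\ref{lem:zone}, $\sum_{X\in\cX_i}\Pi(X)=O(r_iK\ell^6)$. So Lemma~\ref{lem:halve}(c) gives
\[
        A_{i+1}\le\Bigl(1+\frac1\ell\Bigr)A_i+O(\lambda K\ell^6).
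\]
Let $E^*$ be the union of $F$ and all the sets $E_X$. Since $K\le LN$, $\lambda=O(\ell^2)$ and $L=O(\ell^3)$, we obtain
\[
        c(E^*)\le K+A_{2\ell+3}=O(LN+\lambda K\ell^7)=O(\ell^{12}N).
\]

Suppose that a path $Q$ in $G-E^*$ joins the ends of a target. The target has an edge in $F$, so $Q\notin\cP$. Since $\delta U\subseteq F$, the path $Q$ lies in $U$. By Lemma~\ref{lem:halve}(a) and induction, $Q$ lies in a member of $\cX_i$ for every $i$. This is impossible, because the families are eventually empty. Hence $\sep(E^*)\ge N/2$, and $\alpha=O(\ell^{12})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a graph $H$ of crossing number at most one is not in $\cC$, then every member of $\cC$ is $H$-minor-free, and Theorem~\ref{thm:upper} gives (i). Part (ii) follows from Proposition~\ref{prop:cross} with $m=\Theta(n^{1/3})$. Part (iii) follows from Proposition~\ref{prop:planar} with $h=\Theta(\log n)$.
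\end{proof}

\section{Concluding remarks}

Exact metrizability is lost in very small planar graphs. Approximate metrizability, with a polylogarithmic factor, survives in all clique-sums of planar graphs and graphs of bounded treewidth. The theorem takes the following form for familiar classes.

\begin{corollary}[excluded minors and surfaces]
The class of $H$-minor-free graphs has polylogarithmic distortion if $H$ is a minor of a graph of crossing number at most one, and has distortion $\Omega(n^{1/12})$ otherwise. In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the planar graphs, the $K_5$-minor-free graphs and the $K_{3,3}$-minor-free graphs each have $\Delta_\cC(n)=(\log n)^{\Theta(1)}$;
\item every class of bounded treewidth has polylogarithmic distortion;
\item the apex graphs, the $K_6$-minor-free graphs, and the graphs embeddable in any fixed closed surface other than the sphere each have $\Delta_\cC(n)=n^{\Theta(1)}$.
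\end{enumerate}
\end{corollary}

\begin{proof}
The first statement restates Theorem~\ref{thm:main}(i) and (ii). The classes in (i) contain all planar graphs, and each omits $K_5$ or $K_{3,3}$, which have crossing number one. A class of bounded treewidth excludes a planar grid as a minor. A graph of crossing number at most one becomes planar after the deletion of one vertex, so it has no $K_6$ minor. It also embeds in both the torus and the projective plane. The upper bound in (iii) is the bound $2\sqrt n$ of \cite{CL26}.
\end{proof}

For the class of all graphs, a particular choice of generators in the Cayley construction of \cite{CL26} removes the polylogarithmic gap left there.

\begin{proposition}[all graphs]
The largest distortion of a consistent path system on at most $n$ vertices is $\Theta(\sqrt n)$.
\end{proposition}

\begin{proof}
The upper bound is from \cite{CL26}. For the lower bound, let $m\ge3$ and take the complete graph on $\mathbb Z/(m^2+1)\mathbb Z$. Prescribe every arithmetic progression with difference $1$ or $m$ and at most $m-1$ steps. For all other pairs, prescribe the edge. If $i\equiv jm$ and $|i|,|j|\le m-1$, then $|i-jm|<m^2+1$, which forces $i=j=0$. So the system is well defined and consistent.

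Let $w$ satisfy \eqref{eq:alpha}, and let $W$ be the total weight of the edges of difference $1$ or $m$. A progression with $m-1$ steps joins two vertices whose difference is $m-1$, or $(m-1)m\equiv-m-1$. In both cases its ends are also joined by one edge of difference $1$ and one of difference $m$. Summing over all translates of both progressions gives $(m-1)W\le2\alpha W$.
\end{proof}

Two questions remain open. The first is the exact exponent of $\log n$ for planar graphs, which our bounds place between $1/3$ and $12$. The second is to characterize the minor-closed classes of bounded distortion. The outerplanar graphs form such a class, and by Theorem~\ref{thm:main}(iii) every such class excludes a planar graph and therefore has bounded treewidth.

\end{document}
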